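\documentclass[onecolumn,noshowpacs,noshowkeys,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\avg}[1]{\langle#1\rangle}
\newcommand{\Pb}{\mathbb{P}_e^{(b)}}
\newcommand{\Pw}{\mathbb{P}_e^{(w)}}

\begin{document}
\title{Feedback does not increase the capacity or the covert throughput\\ of antidegradable bosonic channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shannon proved that feedback does not increase the capacity of a memoryless classical channel. On a noisy optical channel his argument fails: feedback lets Alice and Bob distill entanglement, and entanglement both raises capacity and breaks the square root law for communication with low probability of detection (LPD). We prove that unlimited classical feedback nevertheless does not increase the capacity of any antidegradable phase-insensitive bosonic Gaussian channel. This class contains every thermal noise channel with at least 3~dB of loss. The result holds at every signal power and noise level, with entangled inputs and unlimited quantum memories. It gives the exact LPD throughput with feedback on these channels. For all remaining thermal noise channels, feedback increases the LPD throughput by less than a factor of two. We also obtain a full converse to the square root law, in terms of Warden Willie's probability of error, that allows feedback and places no restriction on Alice's states. The main tool is a new extension of the bosonic minimum output entropy theorem to two quantum memories.
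\end{abstract}
\maketitle

Bash, Guha, Goeckel, and Towsley \cite{bash13} showed that thermal noise lets Alice send on the order of $\sqrt n$ bits to Bob in $n$ uses of an optical channel, while a quantum-powerful warden Willie remains unsure whether she transmitted. They asked for a full converse, since theirs assumed product codewords with bounded photon number variance. Later work admitted entangled codewords under a variance condition \cite{bash15}, found the exact constant when covertness is measured by relative entropy \cite{bullock20,gagatsos20}, and bounded it for trace distance \cite{wang22}. The same line of work showed that this square root law can be broken: with shared entanglement, the throughput is of order $\sqrt n\log n$ \cite{gagatsos20}.

These converses assume that Bob never talks back. Classically this costs nothing \cite{shannon56}, but the quantum case is different. A realistic optical channel distributes entanglement, and a classical return link lets Alice and Bob distill it. On some quantum channels such a link increases capacity by an arbitrarily large amount \cite{smith09}. Thus the square root law, and the capacity of the optical channel itself \cite{ggch14}, are ultimate limits only if feedback cannot beat them.

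Feedback is known to be useless for entanglement-breaking channels \cite{bowen05} and for the pure loss channel \cite{ding19}. General upper bounds appear in \cite{ding19,ding23}, and Wilde \cite{wilde26} recently derived others from entanglement of formation, with an application to flagged channels. To our knowledge, the feedback capacity has not been determined for any thermal noise channel that has non-zero noise and preserves entanglement. The gap is widest in the LPD regime. There the output entropy bound of \cite{ding19} is linear in $n$, and the entanglement-assisted bound is of order $\sqrt n\log n$.

In this paper we determine the feedback capacity for a class of channels that includes all optical links losing at least half of their light. We measure information in nats and write $g(y)=(1+y)\ln(1+y)-y\ln y$. The phase-insensitive Gaussian channel $\mathcal N_{\eta,N}$ maps a coherent state $\ket\alpha$ to a thermal state of mean photon number $N>0$ displaced by $\sqrt\eta\,\alpha$. It exists for $\eta\le N+1$, breaks entanglement exactly when $\eta\le N$, and is antidegradable exactly when $\eta\le N+\frac12$ \cite{lami19}. A feedback protocol, defined below, sends a message $M$, uniform on a set $\mathcal M$, which Bob estimates as $\hat M$ with error probability $\Pb$. It uses $\bar n$ photons per channel use on average and $S_0$ nats of initial entanglement.

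Our main result is the analogue of Shannon's theorem.

\begin{theorem}\emph{(Feedback capacity)}\label{th:cap}
If $\eta\le N+\frac12$, every feedback protocol with $n$ uses of $\mathcal N_{\eta,N}$ satisfies
\begin{equation}
I(M;\hat M)\le S_0+n\left[g(\eta\bar n+N)-g(N)\right].
\end{equation}
Hence, without initial entanglement, the feedback capacity is $g(\eta\bar n+N)-g(N)$, the same as the capacity without feedback.
\end{theorem}

Outside this class we do not find the exact capacity, but we show that each photon still carries a bounded amount of information.

\begin{theorem}\emph{(Information per photon with feedback)}\label{th:photon}
For all $\eta\le N+1$, every feedback protocol with $n$ uses of $\mathcal N_{\eta,N}$ satisfies
\begin{equation}
I(M;\hat M)\le\tfrac54\left[S_0+n\eta\bar n\ln(1+2/N)\right].
\end{equation}
\end{theorem}

Next we turn to LPD communication. The thermal noise channel is a beamsplitter of transmissivity $0<\eta<1$ whose environment has $N_B>0$ photons per mode. Bob sees $\mathcal N_{\eta,N}$ with $N=(1-\eta)N_B$. Willie holds the other output, which has $N_W=\eta N_B$ noise photons per mode. His state is $\rho_1$ if Alice transmits and $\rho_0$ if she does not. In the next two theorems $S_0=0$.

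\begin{theorem}\emph{(LPD throughput with feedback)}\label{th:lpd}
Fix $\delta>0$, and consider sequences of feedback protocols for the thermal noise channel with $D(\rho_1\|\rho_0)\le\delta$ and $\Pb\to0$. If $\eta\le N+\frac12$, the largest attainable value of $\limsup_n\ln|\mathcal M|/\sqrt{n\delta}$ is
\begin{equation}
L=\frac{\eta\sqrt{2N_W(1+N_W)}}{1-\eta}\,\ln\Big(1+\frac1N\Big),
\end{equation}
which is attained without feedback. For every other $\eta<1$ it is less than $2L$.
\end{theorem}

A bound on relative entropy is a stronger demand than a bound on Willie's error probability $\Pw$, and the latter is the criterion of \cite{bash13}. Our last result is the converse requested there, extended to feedback.

\begin{theorem}\emph{(Full converse to the square root law)}\label{th:converse}
For every thermal noise channel and every $p\in(0,\frac12]$ there are constants $C,\delta_0,n_0>0$ with the following property. If a feedback protocol has $n\ge n_0$, $\Pb\le\delta_0$, and $\Pw\ge p$ for every test available to Willie, then $\ln|\mathcal M|\le C\sqrt n$. No condition is placed on Alice's states or on their energy.
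\end{theorem}

After fixing the model, we prove an entropy inequality and deduce Theorems \ref{th:cap} and \ref{th:photon} from it. We then prove Theorems \ref{th:lpd} and \ref{th:converse}. Three calculations are deferred to the Supplement.

\section{Prerequisites}

\textit{Feedback protocols}---Alice and Bob have quantum memories $A'$ and $B'$ on separable Hilbert spaces. These start in a pure state of entanglement entropy $S_0<\infty$. They also share a classical record $T$, which starts as a secret key of any length. Both are initially independent of $M$. In each round Alice applies a channel, depending on $M$ and $T$, that turns $A'$ into a new memory and an input mode $A$. Bob receives the output mode $B$ and applies an instrument, depending on $T$, to $BB'$. He keeps its quantum output as his new memory, and its classical outcome is appended to $T$. Keys and outcomes take countably many values. After $n$ rounds Bob measures to obtain $\hat M$. We denote the mean photon number of the $i$th input by $\bar n_i$, so that $\bar n=\frac1n\sum_i\bar n_i$.

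\textit{Hypothesis testing}---When Alice is silent her inputs are vacuum, so $\rho_0=\tau_{N_W}^{\otimes n}$, where $\tau_\nu$ is the thermal state with mean photon number $\nu$. We set $\Pw=(\mathbb P_{FA}+\mathbb P_{MD})/2$, the average of the false alarm and missed detection probabilities. Willie sees neither the key nor the feedback, which only strengthens our converses.

\textit{Conditional entropy}---Let $O$ consist of finitely many modes with finite mean photon number, and let $X$ be arbitrary. Then $S(O|X)=S(O)-I(O;X)$ is finite and obeys the chain rule and strong subadditivity \cite{kuz11}. We also use Winter's continuity bound \cite{winter16}. If two states have bounded mean photon number in $O$ and trace distance $u\to0$, their values of $S(O|X)$ differ by $\mathcal O(u\ln(1/u))$, with a constant independent of $X$.

\textit{A symmetric dilation}---For $s\in\{\frac12,1\}$ put $\nu=N/(2s)$ and define an isometry $\mathcal V_s:A\to BFF'$ as follows, with all ancillas in vacuum. The input enters a quantum-limited amplifier of gain $1+2\nu$, which emits an amplified mode and an idler. The amplified mode meets a beamsplitter of transmissivity $s$, whose transmitted output is $B$. The reflected output and the idler are each divided on a balanced beamsplitter. One half of each forms $F$, and the other halves form $F'$.

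The channel from $A$ to $B$ is $\mathcal N_{s+N,N}$, and every output vector of $\mathcal V_s$ is invariant under exchange of $F$ and $F'$. Halving the environment in this way comes from \cite{tgw14,gew16}, and placing the amplifier before the loss comes from \cite{rmg18}.

\section{An Entropy Inequality with Two Quantum Memories}

The capacity without feedback rests on the minimum output entropy theorem $S(B)\ge g(N)$ \cite{ggch14,ghg15}. With feedback we must condition on Bob's memory $X$, and $S(B|X)$ can be less than $g(N)$ when $X$ is entangled with the input. The next result bounds this deficit. We use the constants
\begin{equation}\label{eq:const}
\begin{aligned}
s&=\tfrac12:&\lambda&=1,&\gamma&=0,\\
s&=1:&\lambda&=\tfrac54,&\gamma&=\tfrac54\big(1+\tfrac N2\big)\ln\big(1+\tfrac2N\big)-(1+N)\ln\big(1+\tfrac1N\big).
\end{aligned}
\end{equation}

\begin{proposition}\label{pr:main}
Let $X$ and $Y$ be arbitrary quantum systems, and let $\rho_{AXY}$ have finite mean photon number $\avg{a^\dagger a}$ in $A$. After $\mathcal V_s$ acts on $A$,
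\begin{equation}\label{eq:main}
S(B|X)+\lambda\left[S(F|Y)-S(BF|XY)\right]\ge g(N)-\gamma\avg{a^\dagger a}.
\end{equation}
\end{proposition}

For $s=\frac12$, trivial $X$ and $Y$, and a pure input, we have $S(BF)=S(F')=S(F)$, and \eqref{eq:main} is the minimum output entropy theorem. We prove \eqref{eq:main} first for a very weak input, where entropies reduce to quadratic forms, and then add up many weak inputs. Reducing entropy inequalities to Fisher-type information is familiar from the quantum entropy power inequalities \cite{ks14,dpt18}. The new ingredient is Lemma \ref{lem:double}, which relates different operator orderings.

Suppose for now that $A$ has at most $m_0$ photons and that $X$ and $Y$ have finite dimension. For an operator $Z$ that does not act on $A$, put
\begin{equation}
v(Z)=\avg{(a-Z)^\dagger(a-Z)},\qquad c(Z)=\avg{Z^\dagger Z-ZZ^\dagger}.
\end{equation}
For $0<x<1$ define the \emph{residual variance}
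\begin{equation}\label{eq:V}
V_x(X)=\inf_{Z\text{ acting on }X}\left[v(Z)-(1-x)c(Z)\right].
\end{equation}
It measures how well $X$ predicts the field $a$, with $x$ selecting the operator ordering. It is concave in $x$, and
\begin{equation}\label{eq:mono}
-1\le V_x(XY)\le V_x(X)\le\avg{a^\dagger a}.
\end{equation}
The lower bound holds because the bracket in \eqref{eq:V} equals $xv(Z)+(1-x)[\avg{(a-Z)(a-Z)^\dagger}-1]$.

\begin{lemma}\label{lem:double}
The sum $V_x(X)+V_x(Y)$ is at least $2V_{2x}(XY)$ if $x<\frac12$, and at least $0$ if $x\ge\frac12$.
\end{lemma}

\begin{proof}
Let $Z$ act on $X$ and $Z'$ on $Y$. Put $\bar Z=(Z+Z')/2$, $\bar c=c(Z)+c(Z')$, and $d=\avg{(Z-Z')^\dagger(Z-Z')}\ge0$. Operators on $X$ commute with operators on $Y$, so $c(\bar Z)=\bar c/4$ and
\begin{equation*}
d=\avg{(Z-Z')(Z-Z')^\dagger}+\bar c\ge\bar c .
\end{equation*}
By the parallelogram law,
\begin{equation*}
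v(Z)+v(Z')-(1-x)\bar c=2v(\bar Z)+\tfrac12d-(1-x)\bar c .
\end{equation*}
If $x<\frac12$, then $d\ge\bar c$ shows that the right side is at least $2[v(\bar Z)-(1-2x)c(\bar Z)]\ge2V_{2x}(XY)$. If $x\ge\frac12$, it is non-negative because $d\ge\max(\bar c,0)$. Take the infimum over $Z$ and $Z'$.
\end{proof}

Call a channel a \emph{probe} if it maps $\ket\alpha$ to a product of displaced thermal states $\tau_{\nu_j}$ with $\nu_j>0$, where mode $j$ is displaced by $\sqrt{\kappa_j}\,\alpha$ (a direct mode) or by $\sqrt{\kappa_j}\,\alpha^*$ (a conjugate mode). Its \emph{kernel} is
\begin{equation}\label{eq:kernel}
K(x)=\sum_{j\text{ direct}}\frac{\kappa_j}{1+\nu_j-x}+\sum_{j\text{ conjugate}}\frac{\kappa_j}{\nu_j+x}.
\end{equation}

\begin{lemma}\label{lem:weak}
Let $A$ pass through a pure loss channel of transmissivity $\varepsilon$ and then through a probe with output $O$. Then
\begin{equation}\label{eq:weak}
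S(O|X)=\sum_jg(\nu_j)+\varepsilon\int_0^1K(x)V_x(X)\,dx+o(\varepsilon).
\end{equation}
For a fixed probe and fixed $m_0$, the error term is uniform in the state and in the dimension of $X$.
\end{lemma}

This lemma is proved in the Supplement. There we also show that the channels from $A$ to $B$, to $F$, and to $BF$ are probes, up to output unitaries and idle vacuum modes. Their kernels are
\begin{equation}\label{eq:K}
K_B(x)=\frac{s+N}{1+N-x},\qquad K_F=K_{(1-s)/2},\qquad K_{BF}=K_{(1+s)/2},\qquad
K_\theta(x)=1+\frac{x(x-1+\theta)}{x(1-x)+\nu[\theta x+(1-\theta)(1-x)]}.
\end{equation}
Put $\mu=K_B+\lambda K_F-\lambda K_{BF}$ and $\mu_\pm=\max(\pm\mu,0)$. For both lines of \eqref{eq:const}, the Supplement verifies
\begin{equation}\label{eq:Kineq}
K_F\le K_{BF},\qquad
K_B(x)\le\lambda\left[K_{BF}(x)+K_F(x)-K_F(x/2)\right],\qquad
\int_0^1\mu_-\,dx\le\gamma .
\end{equation}

\begin{proof}\emph{(Proposition \ref{pr:main}).}
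Denote the left side of \eqref{eq:main} by $\Gamma$. For a vacuum input, $S(B)=g(N)$ and $S(BF)=S(F')=S(F)$, so $\Gamma=g(N)$.

\textit{A weak input:} Keep the restrictions on $A$, $X$, and $Y$, and attenuate $A$ by $\varepsilon$ before $\mathcal V_s$. Lemma \ref{lem:weak} gives $\Gamma=g(N)+\varepsilon\Theta+o(\varepsilon)$, where
\begin{equation}
\Theta=\int_0^1\left[K_B(x)V_x(X)+\lambda K_F(x)V_x(Y)-\lambda K_{BF}(x)V_x(XY)\right]dx .
\end{equation}
To bound $\Theta$, define
\begin{equation}
w(x)=\sum_{j\ge0}2^{-j-1}\mu_+(2^{-j}x)\ge0,\qquad\text{so that}\qquad 2w(x)-w(x/2)=\mu_+(x).
\end{equation}
If a bounded function $H$ satisfies $2H(x)-H(x/2)\ge\mu_+(x)$ on $(0,1)$, then the series telescopes and gives $w\le H$. We apply this twice.

First, $K_B$ is positive and increasing, and $\mu\le K_B$ by the first inequality in \eqref{eq:Kineq}. So $H=K_B$ qualifies. Second, for $H=\lambda K_F$, the quantity $2H(x)-H(x/2)$ is non-negative by \eqref{eq:kernel}, and it is at least $\mu(x)$ by the second inequality in \eqref{eq:Kineq}. Therefore $w\le\min(K_B,\lambda K_F)$.

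We now use \eqref{eq:mono}, then Lemma \ref{lem:double}, then \eqref{eq:mono} again:
\begin{align}
\Theta&\ge\int_0^1w(x)\left[V_x(X)+V_x(Y)\right]dx+\int_0^1\left[\mu(x)-2w(x)\right]V_x(XY)\,dx\nonumber\\
&\ge\int_0^1\left[w(x/2)+\mu(x)-2w(x)\right]V_x(XY)\,dx
=-\int_0^1\mu_-(x)V_x(XY)\,dx\ge-\gamma\avg{a^\dagger a}.
\end{align}
Thus
\begin{equation}\label{eq:slice}
\Gamma\ge g(N)-\varepsilon\gamma\avg{a^\dagger a}-o(\varepsilon),
\end{equation}
where the error depends only on $s$, $N$, and $m_0$. The same bound holds for infinite-dimensional $X$ and $Y$. Indeed, local channels that truncate $X$ and $Y$ give states converging in trace norm, and $\Gamma$ converges by the continuity bound.

\textit{Adding up weak inputs:} Let $A$ still have at most $m_0$ photons. Tap it $k$ times in succession, each time removing a fraction $\varepsilon$ of what remains. Send the $j$th tapped mode through its own copy of $\mathcal V_s$, with outputs $B_j$ and $F_j$.

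Apply \eqref{eq:slice} to the $j$th tap, with memories $XB_1\cdots B_{j-1}$ and $YF_1\cdots F_{j-1}$. The mode being tapped has at most $m_0$ photons and mean photon number $(1-\varepsilon)^{j-1}\avg{a^\dagger a}$. Summing over $j$ with the chain rule gives
\begin{equation}\label{eq:sum}
S(B^k|X)+\lambda\left[S(F^k|Y)-S(B^kF^k|XY)\right]\ge kg(N)-\gamma\avg{a^\dagger a}-k\,o(\varepsilon).
\end{equation}

A coherent input $\ket\alpha$ produces $k$ copies of the vacuum output of $\mathcal V_s$, the $j$th displaced according to the amplitude $\sqrt{\varepsilon(1-\varepsilon)^{j-1}}\,\alpha$. Identical copies of a zero-mean Gaussian state are invariant when the same real rotation is applied to the $k$ copies of each mode. Choose a rotation that sends the vector of tap amplitudes to the first axis. It acts separately on $B^k$ and on $F^k$. For coherent inputs, and hence for all inputs, it yields the output of one copy of $\mathcal V_s$ preceded by loss $1-(1-\varepsilon)^k$, together with $k-1$ independent vacuum outputs.

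The left side of \eqref{eq:sum} is therefore $(k-1)g(N)$ plus the value of $\Gamma$ for this attenuated input. Set $\varepsilon=t/k$, let $k\to\infty$, and then let $t\to\infty$. By continuity we obtain \eqref{eq:main} for inputs with at most $m_0$ photons.

Finally, project a general input onto at most $m_0$ photons and normalize. This does not increase $\avg{a^\dagger a}$, and the states converge as $m_0\to\infty$. One more use of continuity completes the proof.
\end{proof}

\section{Capacity with Feedback}

As in \cite{ding19}, we track Bob's information plus a measure of the entanglement that he shares with Alice. Our measure is the conditional mutual information that underlies squashed entanglement \cite{cw04,tgw14}. Proposition \ref{pr:main} shows that the entanglement a channel use creates, or consumes, exactly offsets in the bound the information it forgoes, or gains.

\begin{proof}\emph{(Theorems \ref{th:cap} and \ref{th:photon}).}
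\textit{Construction:} Take $s=\frac12$ for Theorem \ref{th:cap} and $s=1$ for Theorem \ref{th:photon}, and assume $\bar n<\infty$. Since $\eta\le s+N$, the channel $\mathcal N_{\eta,N}$ is pure loss of transmissivity $\eta/(s+N)$ followed by $\mathcal N_{s+N,N}$. Make this loss part of Alice's encoder, and realize the remaining channel by $\mathcal V_s$. Let $E$ and $E'$ collect all the outputs $F$ and $F'$ produced so far.

Dilate Alice's operations to isometries and Bob's instruments to have one Kraus operator per outcome. Each party stores the extra systems in memory, and we count $A$ as part of $A'$ until it is sent. Given $M$ and $T$, the state of $A'B'EE'$ is then pure and invariant under exchange of $E$ and $E'$.

All entropies conditioned on $MT$ are finite. For $E$ and $E'$ this follows from finite energy. The entropy $S(B'|MT)$ starts at $S_0$ and grows by at most $S(B)$ per channel use. It does not grow under Bob's instruments, because it equals $S(A'EE'|MT)$ and entropy is concave. Purity then covers $A'$.

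By purity and symmetry we may define
\begin{equation}
h=S(A'|EMT)=S(B'|EMT)=\tfrac12I(A';B'|EMT)\ge0,\qquad\Phi=I(M;B'T)+\lambda h .
\end{equation}
Initially $\Phi=\lambda S_0$. At the end $\Phi\ge I(M;\hat M)$.

\textit{Analysis (local operations):} Alice's isometries change neither term of $\Phi$. Bob's instrument cannot increase $I(M;B'T)$, by data processing. It leaves the state of $A'EMT$ unchanged and then appends its outcome to $T$. Hence it cannot increase $h=S(A'|EMT)$, by strong subadditivity.

\textit{Analysis (channel use):} Here $B'$ becomes $B'B$ and $E$ becomes $EF$. The first term of $\Phi$ increases by
\begin{equation*}
I(M;B|B'T)\le S(B)-S(B|B'MT).
\end{equation*}
The quantity $h=S(B'|EMT)$ increases by $S(BF|B'EMT)-S(F|EMT)$.

Apply Proposition \ref{pr:main} for each value of $(M,T)$, with $X=B'$ and $Y=E$, and average. In round $i$ the input of $\mathcal V_s$ has $\eta\bar n_i/(s+N)$ photons on average, and $S(B)\le g(\eta\bar n_i+N)$. So $\Phi$ increases by at most
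\begin{equation}\label{eq:step}
g(\eta\bar n_i+N)-g(N)+\frac{\gamma\eta\bar n_i}{s+N}.
\end{equation}

For $s=\frac12$ we have $\gamma=0$. Summing \eqref{eq:step} and using the concavity of $g$ gives the bound in Theorem \ref{th:cap}. Fano's inequality,
\begin{equation}\label{eq:fano}
(1-\Pb)\ln|\mathcal M|-\ln2\le I(M;\hat M),
\end{equation}
turns it into a converse. Coherent state codes achieve $g(\eta\bar n+N)-g(N)$ without feedback \cite{hw01,ggch14}.

For $s=1$ use $g(\eta\bar n_i+N)-g(N)\le\eta\bar n_i\ln(1+1/N)$. By \eqref{eq:const}, the quantity \eqref{eq:step} is then at most $\frac54\eta\bar n_i\ln(1+2/N)$, which gives Theorem \ref{th:photon}.
\end{proof}

\noindent\emph{Remark.} The terms in $S_0$ show that the $\sqrt n\log n$ scheme of \cite{gagatsos20} cannot be started from a small seed of entanglement. With $\mathcal O(\sqrt n)$ photons, any protocol of that throughput needs initial entanglement of order $\sqrt n\log n$, even with feedback.

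\section{LPD Throughput with Feedback}

\begin{proof}\emph{(Theorem \ref{th:lpd}).}
Achievability of $L$ with a secret key and no feedback is \cite[Th.~1]{gagatsos20}. We prove the converse.

\textit{Analysis (Willie):} We use the energy argument of \cite{bullock20}, which is unaffected by feedback. The environment mode of each round has zero mean and is independent of that round's input. So Willie's modes contain on average $y=N_W+(1-\eta)\bar n$ photons each.

Let Willie count the photons in each mode. When Alice is silent the counts are independent and geometric, so finite relative entropy forces $y<\infty$. When she transmits, their joint entropy is at most $ng(y)$. Data processing gives
\begin{equation}
\delta\ge n\left[\ln(1+N_W)+y\ln(1+1/N_W)-g(y)\right].
\end{equation}
The bracket increases for $y\ge N_W$ and is asymptotic to $(y-N_W)^2/[2N_W(1+N_W)]$ as $y\to N_W$. Thus
\begin{equation}\label{eq:energy}
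n\bar n\le(1+o(1))\frac{\sqrt{2n\delta N_W(1+N_W)}}{1-\eta}.
\end{equation}

\textit{Analysis (Bob):} If $\eta\le N+\frac12$, Theorem \ref{th:cap} gives $I(M;\hat M)\le n\eta\bar n\ln(1+1/N)$. With \eqref{eq:fano} and \eqref{eq:energy}, this is the bound $L$.

Otherwise $N<\frac12$, so $1+2/N\le(1+1/N)^{3/2}$. Theorem \ref{th:photon} then gives the bound $\frac{15}8L$.
\end{proof}

\section{Full Converse to the Square Root Law}

A lower bound on $\Pw$ does not limit Alice's mean energy, since she may send very bright light with small probability. We show instead that she loses only $\mathcal O(\sqrt n)$ photons with probability bounded away from zero. We then stop the protocol whenever she loses more.

\begin{proof}\emph{(Theorem \ref{th:converse}).}
A thermal state is a vacuum state with a random Gaussian displacement. The $i$th channel use can therefore be realized in two stages. First the input meets vacuum on a beamsplitter of transmissivity $\eta$, which reflects a mode $c_i$. Then both outputs are displaced by multiples of a fresh classical random variable.

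Willie receives $c_i-\zeta_i$, where the $\zeta_i$ are independent circular complex Gaussians with $\mathbb E|\zeta_i|^2=N_W$. For Bob, the second stage is the channel $\mathcal N_{1,N}$. Let $J$ be the total photon number of the modes $c_i$, and $J_W$ the total photon number of Willie's modes.

\textit{Analysis (Willie):} Put $t=\sqrt{N_W(1+N_W)/p}$, and let Willie raise an alarm if $J_W>nN_W+t\sqrt n$. Chebyshev's inequality gives $\mathbb P_{FA}\le p$, so $\Pw\ge p$ forces $\mathbb P_{MD}\ge p$. With $\sigma=1/\sqrt n$ and $q=1-\sigma$, Markov's inequality gives
\begin{equation}\label{eq:markov}
p\le q^{-nN_W-t\sqrt n}\,\mathbb E\,q^{J_W}.
\end{equation}

To compare $J_W$ with $J$, consider the one-mode operators
\begin{equation*}
R_\zeta=q^{(c-\zeta)^\dagger(c-\zeta)}=e^{-\sigma|\zeta|^2}e^{\sigma\zeta c^\dagger}q^{c^\dagger c}e^{\sigma\zeta^*c},\qquad
Q_\zeta=R_\zeta\,q^{-c^\dagger c}R_\zeta\ge0 .
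\end{equation*}
Between the vectors $e^{\beta c^\dagger}\ket0$ and $e^{\alpha c^\dagger}\ket0$, the matrix element of $Q_\zeta$ is
\begin{equation*}
\exp\left[q\alpha\beta^*+2\sigma(\zeta^*\alpha+\zeta\beta^*)-\chi|\zeta|^2\right],\qquad\chi=2\sigma-\sigma^2/q .
\end{equation*}
Averaging over $\zeta$ gives, for all large $n$,
\begin{equation}\label{eq:Q}
\mathbb E\,Q_\zeta=\frac1{1+N_W\chi}\left(q+\frac{4\sigma^2N_W}{1+N_W\chi}\right)^{c^\dagger c}\le\frac1{1+N_W\chi}.
\end{equation}

Let $\rho_\zeta$ be the state of $c_1,\dots,c_n$ given $\zeta_1,\dots,\zeta_n$. Write $R_\zeta=q^{c^\dagger c/2}\cdot q^{-c^\dagger c/2}R_\zeta$ and apply the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:cs}
\mathbb E\,q^{J_W}=\mathbb E\Tr\Big[\rho_\zeta\bigotimes_iR_{\zeta_i}\Big]
\le\big(\mathbb E\,q^J\big)^{1/2}\Big(\mathbb E\Tr\Big[\rho_\zeta\bigotimes_iQ_{\zeta_i}\Big]\Big)^{1/2}.
\end{equation}
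Even with feedback, the reduced state of $c_1,\dots,c_i$ depends only on $\zeta_1,\dots,\zeta_{i-1}$. We can therefore apply \eqref{eq:Q} for $i=n,n-1,\dots,1$ in turn. This bounds the last factor in \eqref{eq:cs} by $(1+N_W\chi)^{-n/2}$.

Since $\sigma=1/\sqrt n$, the product $q^{-nN_W-t\sqrt n}(1+N_W\chi)^{-n/2}$ stays bounded as $n\to\infty$. Hence \eqref{eq:markov} and \eqref{eq:cs} give $\mathbb E\,q^J\ge4\delta_0$ for large $n$, with $\delta_0>0$ depending only on $p$ and $N_W$. Choose $C_1$ with $e^{-C_1}\le2\delta_0$ and put $\ell=\lfloor C_1\sqrt n\rfloor$. Then
\begin{equation}\label{eq:J}
\mathbb P(J\le\ell)\ge\mathbb E\,q^J-e^{-C_1}\ge2\delta_0 .
\end{equation}

\textit{Analysis (Bob):} We build a new feedback protocol for $\mathcal N_{1,N}$. Alice applies the first stage herself and counts the photons in $c_i$. Let $j_i$ be this count and $J_i=j_1+\dots+j_i$. She forwards the transmitted mode while $J_i\le\ell$, and sends vacuum otherwise. Bob acts as before. The two protocols agree on the event $J\le\ell$. So by \eqref{eq:J}, the new one succeeds with probability at least $2\delta_0-\Pb\ge\delta_0$.

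If an input has $k$ photons, the count $j$ is binomial with parameters $k$ and $1-\eta$. For each integer $r\ge0$ this gives
\begin{equation*}
\mathbb E\left[(k-j)\mathbf 1\{j\le r\}\right]=\frac\eta{1-\eta}\,\mathbb E\left[j\,\mathbf 1\{j\le r+1\}\right].
\end{equation*}
Apply this in round $i$, conditionally on the past, with $r=\ell-J_{i-1}$. The mean total number of photons that Alice forwards is then at most
\begin{equation*}
\frac\eta{1-\eta}\,\mathbb E\sum_ij_i\mathbf 1\{J_i\le\ell+1\}\le\frac{\eta(\ell+1)}{1-\eta}.
\end{equation*}
Theorem \ref{th:photon} for $\mathcal N_{1,N}$, together with \eqref{eq:fano}, now gives
\begin{equation*}
\delta_0\ln|\mathcal M|\le\ln2+\frac{5\eta(\ell+1)}{4(1-\eta)}\ln\Big(1+\frac2N\Big)=\mathcal O(\sqrt n).
\end{equation*}
\end{proof}

\section{Conclusion}

On a thermal noise channel with at least 3~dB of loss, and more generally on any antidegradable phase-insensitive Gaussian channel, feedback adds nothing to the capacity. On such thermal noise channels it adds nothing to the LPD throughput either. On every thermal noise channel the square root law survives feedback, entangled inputs, and quantum memory.

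The exact feedback capacity for $\eta>N+\frac12$ remains open. Our method does not reach the quantum-limited amplifier: for $s=1$ and small $N$, inequality \eqref{eq:main} with $\lambda=1$ and $\gamma=0$ fails for weak thermal inputs. We have also not proved a strong converse, and the constant in Theorem \ref{th:converse} is not sharp.

\section*{Supplementary material}

\subsection{Derivation of \eqref{eq:weak}}

Restrict $X$ to the support of $\rho_X=\sum_ir_i\ket i\bra i$, and put $\xi=\Tr_A(a\rho)$. The bracket in \eqref{eq:V} is a quadratic function of the entries of $Z$. Minimizing it entry by entry gives
\begin{equation}\label{eq:Vexp}
V_x(X)=\avg{a^\dagger a}-\sum_{i,i'}\frac{|\xi_{ii'}|^2}{xr_{i'}+(1-x)r_i}.
\end{equation}
All constants below depend only on the probe and on $m_0$.

\textit{Expansion of the output}---Let $\tau=\bigotimes_j\tau_{\nu_j}$. The thermal state $\tau_\nu$ of a mode $b$, displaced by $\beta$, equals
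\begin{equation*}
e^{-|\beta|^2/(1+\nu)}\,e^{\beta b^\dagger/(1+\nu)}\,\tau_\nu\,e^{\beta^*b/(1+\nu)} .
\end{equation*}
So the attenuated probe maps $\ket\alpha\bra\alpha$ to $\sum_{k,l}\varepsilon^{(k+l)/2}\alpha^k\alpha^{*l}C_{kl}$. Here $C_{00}=\tau$, and each $C_{kl}$ is a fixed linear combination of terms in which $\tau$ is multiplied by at most $k+l$ ladder operators. Comparing Taylor coefficients in $\alpha$ and $\alpha^*$ gives the action on number states. The joint output state is therefore
\begin{equation}\label{eq:omega}
\omega=\sum_{k,l\le m_0}\varepsilon^{(k+l)/2}C_{kl}\otimes\xi_{kl},\qquad\xi_{kl}=\Tr_A(a^k\rho\,a^{\dagger l}).
\end{equation}
On operators of the truncated input space, the map $G\mapsto\rho_X^{-1/2}\Tr_A(G\rho)\rho_X^{-1/2}$ is positive and unital, and hence a contraction. It follows that
\begin{equation}\label{eq:xi}
\big\|\rho_X^{-1/2}\xi_{kl}\rho_X^{-1/2}\big\|\le m_0^{(k+l)/2}.
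\end{equation}

\textit{Truncation}---Let $\Pi$ project onto at most $m=\lceil\ln^2(1/\varepsilon)\rceil$ photons in each output mode. By \eqref{eq:omega} the output photon numbers have geometric tails. So, for both $\omega$ and $\tau$, the discarded probability and energy are $\mathcal O(\varepsilon^2)$. Put
\begin{equation*}
\tilde\omega=\frac{\Pi\omega\Pi}{\Tr\Pi\omega},\qquad\varsigma=\frac{\Pi\tau\Pi}{\Tr\Pi\tau}\otimes\rho_X .
\end{equation*}
By continuity, replacing $\omega$ with $\tilde\omega$ changes $S(O|X)$ by $o(\varepsilon)$. Moreover,
\begin{equation*}
S(O|X)_{\tilde\omega}=-\Tr\tilde\omega\ln\tau-D(\tilde\omega\|\varsigma)+\ln\Tr\Pi\tau+D(\tilde\omega_X\|\rho_X).
\end{equation*}
The last two terms are $\mathcal O(\varepsilon^2)$, since $\tilde\omega_X\le\rho_X/\Tr\Pi\omega$. Output mode $j$ has mean photon number $\nu_j+\varepsilon\kappa_j\avg{a^\dagger a}$, and $\int_0^1K\,dx=\sum_j\kappa_j\ln(1+1/\nu_j)$. Hence
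\begin{equation}\label{eq:SD}
S(O|X)_\omega=\sum_jg(\nu_j)+\varepsilon\avg{a^\dagger a}\int_0^1K\,dx-D(\tilde\omega\|\varsigma)+o(\varepsilon).
\end{equation}

\textit{The relative entropy}---Write $\tilde\omega-\varsigma=\sqrt\varepsilon\,\Delta_1+\Delta_2$, where
\begin{equation*}
\Delta_1=\Pi\,(C_{10}\otimes\xi+C_{01}\otimes\xi^\dagger)\,\Pi/\Tr\Pi\tau .
\end{equation*}
Conjugating a ladder operator by $\tau^{1/2}$ only multiplies it by a constant. So \eqref{eq:omega} and \eqref{eq:xi} give
\begin{equation}\label{eq:order}
\pm\Delta_1\le\mathcal O(m)\,\varsigma,\qquad\pm\Delta_2\le\mathcal O(\varepsilon m^2)\,\varsigma .
\end{equation}

In an eigenbasis of a state $\varsigma$ with eigenvalues $\varsigma_u$, the Kubo--Mori norm is
\begin{equation*}
\|\Delta\|_\varsigma^2=\sum_{u,u'}|\Delta_{uu'}|^2\int_0^1\frac{dt}{t\varsigma_{u'}+(1-t)\varsigma_u}=\int_0^\infty\Tr\left[\Delta(\varsigma+z)^{-1}\Delta(\varsigma+z)^{-1}\right]dz .
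\end{equation*}
We use three standard facts about it (see, e.g., \cite{gr22}).
\begin{enumerate}
\item For traceless $\Delta$, Taylor's formula gives $D(\varsigma+\Delta\|\varsigma)=\int_0^1(1-t)\|\Delta\|^2_{\varsigma+t\Delta}\,dt$.
\item If $\varsigma'\ge c\,\varsigma$ with $c>0$, then $\|\Delta\|_{\varsigma'}^2\le\|\Delta\|_\varsigma^2/c$.
\item If $\pm\Delta\le c\,\varsigma$, then $\|\Delta\|_\varsigma\le c$, because the logarithmic mean dominates the geometric mean.
\end{enumerate}
Together with \eqref{eq:order}, they give
\begin{equation}\label{eq:D2}
D(\tilde\omega\|\varsigma)=\tfrac\varepsilon2\|\Delta_1\|_\varsigma^2+\mathcal O(\varepsilon^{3/2}m^3).
\end{equation}

Before truncation, a direct mode $b$ with parameters $\nu$ and $\kappa$ contributes $\frac{\sqrt\kappa}{1+\nu}\,b^\dagger\tau\otimes\xi$ and its adjoint to $\Delta_1$. Different modes contribute to different matrix elements. Consecutive eigenvalues of $\tau_\nu$ have ratio $\nu/(1+\nu)$, and $\Tr(\tau_\nu bb^\dagger)=1+\nu$. Up to a truncation error $\mathcal O(\varepsilon^2)$, this mode therefore contributes to $\frac12\|\Delta_1\|^2_\varsigma$ the amount
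\begin{equation*}
\kappa\sum_{i,i'}\int_0^1\frac{|\xi_{ii'}|^2\,dt}{t(1+\nu)r_{i'}+(1-t)\nu r_i}
=\int_0^1\frac{\kappa}{1+\nu-x}\sum_{i,i'}\frac{|\xi_{ii'}|^2}{xr_{i'}+(1-x)r_i}\,dx ,
\end{equation*}
where we substituted $x=t(1+\nu)/(\nu+t)$.

For a conjugate mode, $\xi$ is replaced by $\xi^\dagger$. This exchanges $x$ and $1-x$ and gives the weight $\kappa/(\nu+x)$. Combining these contributions with \eqref{eq:Vexp}, \eqref{eq:SD}, and \eqref{eq:D2} proves \eqref{eq:weak}.

\subsection{Derivation of \eqref{eq:K}}

The mode $B$ is a direct probe with noise $N$ and gain $s+N$, which gives $K_B$.

Let $e$ be a fraction $\theta$ of the amplified mode, and let $f$ be half of the idler. The system $F$ is $(e,f)$ with $\theta=(1-s)/2$. After a beamsplitter recombines its two parts of the amplified mode, $BF$ is $(e,f)$ with $\theta=(1+s)/2$, together with a vacuum mode.

For the input $\ket\alpha$, the vector $(e,f^\dagger)$ has mean $\alpha\mathbf v$ with $\mathbf v=(v_1,v_2)=(\sqrt{\theta(1+2\nu)},\sqrt\nu)$. Its centered second moments are
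\begin{equation*}
\Sigma=\begin{pmatrix}\avg{e^\dagger e}&\avg{ef}\\\avg{ef}&\avg{ff^\dagger}\end{pmatrix}
=\begin{pmatrix}2\nu\theta&v_1v_2\\v_1v_2&1+\nu\end{pmatrix},
\end{equation*}
and the moments $\avg{ee}$, $\avg{ff}$, and $\avg{e^\dagger f}$ vanish.

A two-mode squeezer brings such a state to a product of displaced thermal states. It acts on $(e,f^\dagger)$ by a real matrix that preserves $\Omega=\mathrm{diag}(1,-1)$. It takes $\Sigma$ to $\mathrm{diag}(\nu_1,1+\nu_2)$ and, up to signs, $\mathbf v$ to $(\sqrt{\kappa_1},\sqrt{\kappa_2})$. The result is one direct and one conjugate mode, with kernel
\begin{equation*}
\frac{\kappa_1}{1+\nu_1-x}+\frac{\kappa_2}{\nu_2+x}
=\mathbf v^{\mathsf T}\left[\Sigma+(1-x)\Omega\right]^{-1}\mathbf v
=\frac{\theta x+\nu\Lambda}{x(1-x)+\nu\Lambda},\qquad\Lambda=\theta x+(1-\theta)(1-x).
\end{equation*}
This is $K_\theta$. It is bounded on $(0,1)$ for every $\theta\in[0,1]$. So any mode with $\nu_j=0$ has $\kappa_j=0$, is always in vacuum, and can be dropped.

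\subsection{Derivation of \eqref{eq:Kineq}}

\textit{The case $s=\frac12$}---Here $\nu=N$. Put $y=x(1-x)$, $D_+=y+N(\frac14+\frac x2)$, and $D_-=y+N(\frac34-\frac x2)$. Then
\begin{equation*}
K_B=1+\frac{x-\frac12}{1+N-x},\qquad K_{BF}=1+\frac{x(x-\frac14)}{D_+},\qquad K_F=1+\frac{x(x-\frac34)}{D_-}.
\end{equation*}
Subtraction gives $K_{BF}-K_F=(N+\frac12)xy/(D_+D_-)\ge0$. Since $D_+D_-\ge y^2+Ny\ge xy(1+N-x)$, we also have $K_{BF}-K_F\le K_B$, and so $\mu_-=0$. This proves the first and third inequalities.

For the second it suffices to show that
\begin{equation}\label{eq:fifth}
K_F(x/2)-K_F(x)\le\frac1{5(1+N-x)}\le K_{BF}(x)-K_B(x).
\end{equation}

We begin with the right inequality. We have $(1+N-x)(K_{BF}-K_B)=(x-\frac14)R-(x-\frac12)$, where $R=(y+Nx)/D_+$ lies between $1$ and $4x/(1+2x)$. At these endpoints the expression equals $\frac14$ and $(4x^2-2x+1)/(2+4x)$. The latter exceeds $\frac15$ because $20x^2-14x+3>0$. The expression is affine in $R$, so the right inequality follows.

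For the left inequality write
\begin{equation*}
1-K_F(x)=\frac{u\,t}{t+N},\qquad u(x)=\frac{3-4x}{4(1-x)},\qquad t(x)=\frac{4x(1-x)}{3-2x}.
\end{equation*}
If $x\ge\frac34$, then $K_F(x/2)\le1\le K_F(x)$ and there is nothing to prove. Let $x<\frac34$. Both $u(x)$ and $t(x)/x$ are positive and decreasing, so $1-K_F(x/2)\ge ut/(t+2N)$. Also $(1-x)u\le\frac34$, and $ut\le\frac13$ because $12x^2-11x+3>0$. Therefore
\begin{equation*}
(1+N-x)\left[K_F(x/2)-K_F(x)\right]\le\frac{(1-x+N)\,utN}{(t+N)(t+2N)}
\le\frac{\frac34tN+\frac13N^2}{(t+N)(t+2N)}\le\frac15 .
\end{equation*}
The last step is equivalent to $12t^2-9tN+4N^2\ge0$, which always holds. This proves \eqref{eq:fifth}.

\textit{The case $s=1$}---Here $\nu=N/2$, $K_{BF}=(1+\nu)/(1+\nu-x)$, and $K_F=\nu/(\nu+x)$. So $K_F\le1\le K_B\le K_{BF}$, which gives the first inequality. Next,
\begin{equation*}
K_F(x/2)-K_F(x)=\frac{\nu x}{(2\nu+x)(\nu+x)}\le\frac15\le\frac{K_{BF}(x)}5 ,
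\end{equation*}
which gives the second with $\lambda=\frac54$. Finally, $\mu_-\le\lambda K_{BF}-K_B$, and the integral of the right side over $(0,1)$ is the value of $\gamma$ in \eqref{eq:const}.

\end{document}
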